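\documentclass{article}

\usepackage[a4paper, top=3cm, left=3cm, right=3cm, bottom=3.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\osb}{[\![}
\newcommand{\csb}{]\!]}
\newcommand{\orb}{(\!(}
\newcommand{\crb}{)\!)}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{A short proof of Fuchs' theorem in positive characteristic}
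\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"urnsinn and Hauser proved that a regular singular linear differential equation in characteristic $p$ has a full basis of solutions in a ring $\RR$ of series involving infinitely many ``logarithms''. They obtained the basis by transforming the operator into an Euler operator. We give a short, self-contained proof of their normal form theorem and of their description of the solutions, with the same function spaces and the same basis.

After a change of the series variable, Euler operators act on $\RR$ coefficient by coefficient, and they do so by triangular matrices. Constants, kernels, images and degree bounds can all be read off from these matrices. The proof does not use regularity. It shows that the dimension of the solution space is always the degree of the indicial polynomial.
\end{abstract}

\section{Introduction}

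Consider a linear differential equation
\begin{equation}\label{eq:deq}
Ly=p_ny^{(n)}+\ldots+p_1y'+p_0y=0
\end{equation}
with a regular singularity at $0$. Over the complex numbers, Fuchs \cite{Fuc66} and Frobenius \cite{Fro73} constructed a basis of solutions from the functions $x^\rho\log(x)^i$, where $\rho$ is a local exponent and $i$ is smaller than its multiplicity $m_\rho$.

In characteristic $p>0$ one logarithm does not suffice, because $\log(x)^{p-1}/x$ can no longer be integrated. Honda \cite{Hon81} worked with one formal logarithm $z_1$. Dwork \cite{Dwo90} used finitely many iterated logarithms $z_1,z_2,\ldots$ to solve equations with nilpotent $p$-curvature. The general case is due to F\"urnsinn and Hauser \cite{FH23}, see also \cite{Fue}. They adjoin all $z_j$, together with symbols $t^\rho$ replacing the powers $x^\rho$, and obtain a differential ring $\RR$. Their main result \cite[Thms.~3.16 and 3.17]{FH23} has two parts. First, an explicit automorphism $u_\rho$ of a function space $\FF^\rho\subseteq\RR$ transforms $L$ into its initial form $L_0$. Second, the $n$ series
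\[
y_{\rho,i}=u_\rho^{-1}\bigl(t^\rho z_1^{i}z_2^{\lfloor i/p\rfloor}z_3^{\lfloor i/p^2\rfloor}\cdots\bigr),\qquad 0\le i<m_\rho,
\]
are a basis of the solutions of \eqref{eq:deq} in $\RR$ over the field of constants.

Most of the proof in \cite{FH23} is concerned with $L_0$. Its action on monomials is expanded by means of Hasse derivatives. Separate arguments then determine the constants of $\RR$, the kernel of $L_0$, the invariance of $\FF^\rho$, and the image and kernel of $L_0$ on $\FF^\rho$. Finally, an approximation argument shows that the $y_{\rho,i}$ span all solutions. For exponents in the prime field, F\"urnsinn, Hauser and Kawanoue \cite[Sect.~2]{FHK24} outline a lighter version, in which the automorphism is defined on the whole field of series. They construct primitives by repeated integration by parts, and they refer to \cite{FH23} for the constants, the solutions of Euler equations and the theorem itself.

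This note proves both parts in full, using no result of these papers. There are three steps.
\begin{enumerate}[(i)]
\item The Euler derivative $\delta=x\partial$ lowers the degree in $z_1$ by one. This grading shows in a few lines that $\delta$ is a \emph{triangular shift} on the monomials $e_i=z_1^iz_2^{\lfloor i/p\rfloor}\cdots$. Hence a polynomial in $\delta$ behaves like its term of lowest order.
\item The element $\xi=x/t$ is a constant, and we expand in $\xi$ instead of $x$. Then $L_0$ acts on each coefficient as a polynomial in $\delta$, and the constants are simply a field of Laurent series in $\xi$. So (i) gives at once the kernel of $L_0$ and a right inverse on all of $\RR$.
\item A geometric series now transforms $L$ into $L_0$ on all of $\RR$. It identifies the two kernels, so that spanning and independence need no further proof. The spaces $\FF^\rho$ are given by degree bounds, and their invariance follows from (i).
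\end{enumerate}

\begin{ex}
For $p=2$ one has $e_0=1$, $e_1=z_1$, $e_2=z_1^2z_2$, $e_3=z_1^3z_2$, $e_4=z_1^4z_2^2z_3$, and
\[
\delta e_1=e_0,\qquad \delta e_2=e_1,\qquad \delta e_3=e_2+z_1^2e_0,\qquad \delta e_4=e_3 .
\]
The coefficient $z_1^2$ is a constant of positive degree, which forces it to accompany an $e_l$ of smaller index.
\end{ex}

Several ingredients are borrowed. The ring $\RR$, the monomials $e_i$, the spaces $\FF^\rho$ and the formula for the automorphism are those of \cite{FH23}, and Lemma~\ref{lem:shift} below is a graded form of \cite[Lem.~3.4]{FH23}. The variables $w_j$ that we use, and the formula for their derivatives, appear in \cite[Rem.~2.6 and Sect.~3]{FHK24}. Summing the geometric series on the whole ring follows \cite[Thm.~2.2]{FHK24}. Treating an Euler operator as a polynomial in a shift of logarithmic monomials is classical in characteristic zero, see \cite{Poo36, Mez11}. Our contribution is the use of the grading and of $\xi$, which reduces all the statements on $L_0$ listed above to one lemma of linear algebra, Lemma~\ref{lem:poly}.

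\medskip
{\bf Structure of the paper.} Section~\ref{subsec:setting} fixes the notation. Steps (i) and (ii) are carried out in Sections~\ref{subsec:log} and~\ref{subsec:euler}. The normal form theorem, Theorem~\ref{thm:nft}, is proven in Section~\ref{subsec:nft}, and Fuchs' theorem, Theorem~\ref{thm:fuchs}, in Section~\ref{subsec:sol}. Section~\ref{sec:ex} illustrates the construction with the exponential function.

\section{Differential equations in characteristic $p$}

\subsection{The ring $\RR$ and its operators}\label{subsec:setting}

{\bf The ring.} Let $\kk$ be a field of characteristic $p>0$. Set $K=\kk(z_1,z_2,\ldots)$, $K_0=\kk(z_1^p,z_2^p,\ldots)$ and
\[
\RR=\bigoplus_{\sigma\in\kk}t^\sigma K\orb x\crb,\qquad t^\sigma t^\tau=t^{\sigma+\tau},\quad t^0=1 .
\]
We write $t=t^1$, so $t^p=1$. The $\kk$-derivation $\partial$ of $\RR$ acts termwise on series and is given, in terms of $\delta=x\partial$, by
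\[
\delta x=x,\qquad \delta t^\sigma=\sigma t^\sigma,\qquad \delta z_1=1,\qquad \delta z_j=\frac1{z_1\cdots z_{j-1}} .
\]
Thus $\delta$ restricts to a $K_0$-linear map $K\to K$. The \emph{order} of an element of $\RR$ is its order in $x$, and limits refer to the $x$-adic topology.

\medskip
{\bf The operator.} Let $L=\sum_{j=0}^np_j\partial^j\in\kk\osb x\csb[\partial]$ have order $n$. As in \cite{FH23}, we multiply $L$ by a power of $x$ so that it has \emph{shift} $0$. This means that all $p_j/x^j$ are power series and at least one of them is a unit. Since $x^j\partial^j=\delta(\delta-1)\cdots(\delta-j+1)$, we can then write
\[
L=\sum_{j=0}^nb_j(x)\delta^j,\qquad b_j\in\kk\osb x\csb .
\]
The \emph{indicial polynomial} is $\chi(s)=\sum_j b_j(0)s^j\ne0$, and the \emph{initial form} is $L_0=\chi(\delta)$. We put $T=L_0-L$, an element of $x\,\kk\osb x\csb[\delta]$. The operator $L$ is \emph{regular singular} at $0$ if $\deg\chi=n$.

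We assume that $\chi$ splits over $\kk$, which is automatic if $\kk$ is algebraically closed. For $\sigma\in\kk$, let $m_\sigma\ge0$ be the multiplicity of $\sigma$ as a root of $\chi$. The roots of $\chi$ are the \emph{local exponents}.

\subsection{The action of $\delta$ on the logarithms}\label{subsec:log}

Put $w_0=1$ and $w_j=w_{j-1}^pz_j$ for $j\ge1$. Since $z_j=w_j/w_{j-1}^p$, the polynomial rings
\[
W=\kk[w_1,w_2,\ldots],\qquad B=\kk[w_1^p,w_2^p,\ldots]
\]
have quotient fields $K$ and $K_0$. We grade $W$ by the degree in $z_1$, so that $\deg w_j=p^{j-1}$, and denote by $W_{<d}$ the span of the monomials of degree less than $d$. From $z_1\cdots z_{j-1}=w_1\cdots w_{j-1}/(w_0\cdots w_{j-2})^p$ we get
\begin{equation}\label{eq:dw}
\delta w_j=\frac{w_{j-1}^p}{z_1\cdots z_{j-1}}=(w_1\cdots w_{j-1})^{p-1},
\end{equation}
a monomial of degree $p^{j-1}-1$. Hence $\delta$ maps $W$ to itself and is homogeneous of degree $-1$.

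For $i=a_1+a_2p+a_3p^2+\ldots\in\N$ with digits $0\le a_j<p$, set
\[
e_i=w_1^{a_1}w_2^{a_2}\cdots=z^{i^*},\qquad\text{where } i^*=(i,\lfloor i/p\rfloor,\lfloor i/p^2\rfloor,\ldots).
\]
Then $\deg e_i=i$. Division of exponents by $p$ writes each monomial of $W$ uniquely as $be_i$, with $b$ a monomial of $B$. So the $e_i$ form a $B$-basis of $W$. As $f/g=fg^{p-1}/g^p$, they also form a $K_0$-basis of $K$. Let $K_{\ge m}$ be the $K_0$-span of the $e_i$ with $i\ge m$.

\begin{lem}\label{lem:shift}
One has $\delta e_0=0$ and, for $i\ge1$,
\[
\delta e_i\in\kk^*e_{i-1}+\sum_{l<i-1}Be_l .
\]
\end{lem}

\begin{proof}
We have $e_0=1$. For $i\ge1$, let $a_r$ be the first non-zero digit of $i$. By \eqref{eq:dw},
\[
\delta e_i=\sum_{j\ge r}a_j\,(w_1\cdots w_{j-1})^{p-1}\,\frac{e_i}{w_j}.
\]
The digits of $i-1$ are $p-1,\ldots,p-1,a_r-1,a_{r+1},\ldots$, so the term with $j=r$ is $a_re_{i-1}$. Every other non-zero term is divisible by $w_r^{p-1+a_r}$, hence by $w_r^p$. It therefore equals $be_l$ with $b\in B$ homogeneous of positive degree. Its degree is $i-1$, so $l<i-1$.
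\end{proof}

\begin{lem}\label{lem:poly}
Let $q\in\kk[s]$ be non-zero and vanish to order $m\ge0$ at $s=0$.
\begin{enumerate}[(a)]
\item The map $q(\delta):K\to K$ has kernel $\bigoplus_{i<m}K_0e_i$ and sends $K_{\ge m}$ bijectively onto $K$.
\item For all $d\ge0$, it sends both $W_{<d+m}$ and $W_{<d+m}\cap K_{\ge m}$ onto $W_{<d}$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $q(\delta)$ is a non-zero multiple of $\delta^m$ plus higher powers of $\delta$. By Lemma~\ref{lem:shift}, it annihilates $e_0,\ldots,e_{m-1}$, and
\begin{equation}\label{eq:tri}
q(\delta)e_{m+i}\in\kk^*e_i+\sum_{l<i}Be_l\qquad(i\ge0).
\end{equation}
By triangularity, the elements \eqref{eq:tri} are again a $K_0$-basis of $K$. This is (a).

As $q(\delta)$ lowers degrees by at least $m$, it maps $W_{<d+m}$ into $W_{<d}$. Conversely, let $be_i$ be a monomial of $W_{<d}$. Then $be_{m+i}$ lies in $W_{<d+m}\cap K_{\ge m}$. By \eqref{eq:tri}, its image is a non-zero multiple of $be_i$ plus a $\kk$-linear combination of monomials $b'e_l\in W_{<d}$ with $l<i$. Induction on $i$ gives (b).
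\end{proof}

\subsection{Constants and Euler equations}\label{subsec:euler}

Set $\xi=xt^{-1}$. Then $\delta\xi=0$ and $t^\sigma x^k=t^{\sigma+k}\xi^k$. For fixed $\sigma$, the exponent $\sigma+k$ takes only $p$ values as $k$ runs through $\Z$. Relabelling the terms therefore gives $\RR=\bigoplus_\sigma t^\sigma K\orb\xi\crb$. That is, the elements of $\RR$ are the series
\[
y=\sum_{\sigma,k}t^\sigma f_{\sigma,k}\,\xi^k,\qquad f_{\sigma,k}\in K,
\]
with finitely many $\sigma$ and with $k$ bounded below. The order in $\xi$ is the order in $x$. Since $\delta(t^\sigma f\xi^k)=t^\sigma(\sigma f+\delta f)\xi^k$ for $f\in K$, we have
\begin{equation}\label{eq:coeff}
L_0y=\sum_{\sigma,k}t^\sigma\bigl(\chi(\sigma+\delta)f_{\sigma,k}\bigr)\xi^k .
\end{equation}
Define
\[
\CC=K_0\orb\xi\crb,\qquad \HH=\{y\in\RR : f_{\sigma,k}\in K_{\ge m_\sigma}\text{ for all }\sigma,k\}.
\]
Then $\CC$ is a field and $\HH$ is a $\CC$-subspace of $\RR$. As $\xi^p=x^p$, the field $\CC$ can also be written as $\bigoplus_{r=0}^{p-1}t^rx^{p-r}K_0\orb x^p\crb$, which is its form in \cite{FH23}.

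\begin{prop}\label{prop:euler}
The ring of constants of $\RR$ is $\CC$. The monomials $t^\rho e_i$, with $\rho$ a local exponent and $0\le i<m_\rho$, are a $\CC$-basis of $\Ker L_0$. The restriction $L_0:\HH\to\RR$ is bijective. Its inverse $S$ is $\CC$-linear and preserves the order as well as each summand $t^\sigma K\orb\xi\crb$.
\end{prop}

\begin{proof}
The polynomial $\chi(\sigma+s)$ vanishes to order $m_\sigma$ at $s=0$. Apply Lemma~\ref{lem:poly}(a) to each coefficient in \eqref{eq:coeff}. This gives $\Ker L_0=\bigoplus_\sigma\bigoplus_{i<m_\sigma}\CC\,t^\sigma e_i$, and it shows that $L_0:\HH\to\RR$ has an inverse which acts coefficientwise. The special case $L_0=\delta$ yields $\Ker\delta=\CC$. In particular, $L_0$ and hence $S$ are $\CC$-linear.
\end{proof}

\subsection{Reduction to the normal form}\label{subsec:nft}

{\bf Function spaces.} Let $\rho$ be a local exponent. Put $n_\rho(k)=m_\rho+m_{\rho+1}+\ldots+m_{\rho+k}$ for $k\ge0$, and $n_\rho(-1)=0$. We define
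\[
\FF^\rho=\Bigl\{\,t^\rho\sum_{k\ge0}f_kx^k : f_k\in W_{<n_\rho(k)}\Bigr\},\qquad \HH^\rho=\FF^\rho\cap\HH .
\]
Because $t^\rho x^k=t^{\rho+k}\xi^k$, the subspace $\HH^\rho$ is given by the conditions $f_k\in K_{\ge m_{\rho+k}}$.

These are the spaces $\FF$ and $\HH$ of \cite[Sect.~3.4]{FH23}. Indeed, $z^\alpha=\prod_jw_j^{\alpha_j-p\alpha_{j+1}}$. So the monomials of $W_{<d}$ are the $z^\alpha$ with $\alpha_1<d$ and $\alpha_{j+1}\le\alpha_j/p$ for all $j$. Such a monomial lies in $Be_i$ for the number $i$ whose digits are the residues of $\alpha_1,\alpha_2,\ldots$ modulo $p$, and this number is called $e(\alpha)$ there.

\begin{thm}[Normal form theorem]\label{thm:nft}
Let $L=L_0-T\in\kk\osb x\csb[\partial]$ have shift $0$, and let $S$ be as in Proposition~\ref{prop:euler}.
\begin{enumerate}[(i)]
\item The map $u=\Id-ST$ is a continuous $\CC$-linear automorphism of $\RR$, with continuous inverse $v=\sum_{j\ge0}(ST)^j$.
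\item One has $L\circ v=L_0$.
\item Let $\rho$ be a local exponent. Then $L_0(\FF^\rho)=x\FF^\rho$, and $L_0:\HH^\rho\to x\FF^\rho$ is bijective with inverse $S|_{x\FF^\rho}$. Moreover $T(\FF^\rho)\subseteq x\FF^\rho$, and $u$ restricts to an automorphism $u_\rho$ of $\FF^\rho$ with inverse $v|_{\FF^\rho}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The map $ST$ is $\CC$-linear and raises the order by at least one. Suppose that the expansion of $y$ in $\xi$ involves only exponents $\sigma$ from a finite set $\Sigma$. As $x=t\xi$, all $(ST)^jy$ involve only exponents from the finite set $\Sigma+\F_p$. Hence $\sum_j(ST)^jy$ converges in $\RR$. The maps $u$ and $v$ do not lower the order, so they are continuous, and $uv=vu=\Id$ by telescoping.

(ii) From $L_0S=\Id$ we get $L_0u=L_0-T=L$.

(iii) The space $x\FF^\rho$ consists of the series $t^\rho\sum_{k\ge0}f_kx^k$ with $f_k\in W_{<n_\rho(k-1)}$. On the coefficient $f_k$, the operator $L_0$ acts as $\chi(\rho+k+\delta)$. Lemma~\ref{lem:poly}(b), with $d=n_\rho(k-1)$ and $m=m_{\rho+k}$, shows that $L_0(\FF^\rho)=L_0(\HH^\rho)=x\FF^\rho$. Since $L_0$ is injective on $\HH$, the first assertion follows.

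The space $\FF^\rho$ is closed and stable under $\delta$. As $n_\rho$ is non-decreasing, it is also stable under multiplication by $\kk\osb x\csb$. Therefore $T(\FF^\rho)\subseteq x\FF^\rho$ and $ST(\FF^\rho)\subseteq\FF^\rho$. So both $u$ and $v$ map $\FF^\rho$ to itself.
\end{proof}

By (iii), $u_\rho$ is built from the inverse of $L_0|_{\HH^\rho}$. It is thus exactly the automorphism of \cite[Thm.~3.16]{FH23}. The space $\FF^\rho$ is not stable under $\CC$, and the $\CC$-linearity asserted there holds in the sense that the maps are restrictions of $\CC$-linear maps on $\RR$.

\subsection{The basis of solutions}\label{subsec:sol}

\begin{thm}[Fuchs' theorem in characteristic $p$]\label{thm:fuchs}
Let $L\in\kk\osb x\csb[\partial]$ have order $n$ and shift $0$, and let its indicial polynomial $\chi$ split over $\kk$. The series
\[
y_{\rho,i}=u_\rho^{-1}(t^\rho z^{i^*})\in\FF^\rho,\qquad \rho\text{ a local exponent},\quad 0\le i<m_\rho,
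\]
form a $\CC$-basis of the solutions of $Ly=0$ in $\RR$. The solution space thus has dimension $\deg\chi$. This dimension is $n$ if and only if $L$ is regular singular at $0$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:nft}, $v$ is a $\CC$-linear isomorphism from $\Ker L_0$ onto $\Ker L$. It carries the basis $t^\rho e_i=t^\rho z^{i^*}$ of Proposition~\ref{prop:euler} to a basis, which has $\sum_\rho m_\rho=\deg\chi$ elements. Finally, $\deg e_i=i<m_\rho=n_\rho(0)$ shows that $t^\rho e_i\in\FF^\rho$, where $v$ agrees with $u_\rho^{-1}$.
\end{proof}

\begin{rem}
For regular singular $L$, this is \cite[Thm.~3.17]{FH23}. The converse, that $n$ independent solutions in $\RR$ force the singularity to be regular, is formulated as an expectation in \cite[Sect.~4.4]{FH23}. Note also that $L=L_0u$ is surjective, so that every inhomogeneous equation $Ly=g$ with $g\in\RR$ is solvable in $\RR$.
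\end{rem}

\section{Computing the solutions}\label{sec:ex}

The series $y_{\rho,i}$ is the only solution $y$ with $y-t^\rho e_i\in\HH$. Indeed, for any solution $y$ we have $u(y)\in\Ker L_0$ and $y-u(y)=STy\in\HH$, while $\HH\cap\Ker L_0=0$. For exponents in the prime field, this normalization corresponds to the \emph{xeric} solutions of \cite{FHK24}. It allows one to compute the coefficients one after the other, each from a triangular system \eqref{eq:tri}.

\begin{ex}[The exponential function]
For $L=\delta-x$, the only local exponent is $0$, and $n_0(k)=\lfloor k/p\rfloor+1$. The solution $y_{0,0}=\sum_kf_kx^k$ is determined by
\[
f_0=1,\qquad (k+\delta)f_k=f_{k-1},\qquad f_k\in K_{\ge1}\ \text{ for } k=p,2p,\ldots
\]
Its coefficients satisfy $f_k\in W$ and $\deg f_k\le k/p$. For $p=3$ we have $\delta w_1=1$ and $\delta w_2=w_1^2$, and $f_0,\ldots,f_9$ are
\[
1,\quad 1,\quad 2,\quad 2w_1,\quad 2w_1+1,\quad w_1,\quad 2w_1^2,\quad 2w_1^2+2w_1+1,\quad w_1^2+2,\quad w_2+2w_1 .
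\]
Substituting $w_1=z_1$ and $w_2=z_1^3z_2$ gives the expansion of $\exp_3$ found in \cite[Ex.~4.1]{FH23}.
\end{ex}

\end{document}
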